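# Arctic Curves and a Pinned Phase in Ergodic Free-Fermion Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the imaginary-time domain-wall return problem, at leading order, for all ergodic nearest-neighbor free-fermion chains with bounded coefficients and hoppings bounded away from zero. This includes chains with any unit cell, quasiperiodic chains and random chains. The return free energy and the entire limit shape depend only on the density of states and the Lyapunov exponent, through one linear integral equation. Every spectral gap produces a gas region of positive area, so a Cantor spectrum produces infinitely many. A positive Lyapunov exponent on a band produces a fourth phase, absent from periodic chains, which is compressible but carries no current. We also find the local correlation kernel in the liquid and the gas. The proofs use orthogonal polynomials and require neither a spectral curve nor localization of eigenvectors.

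## 1 Introduction

A fermion chain that starts and ends in a domain-wall state, and evolves in imaginary time in between, is one of the simplest systems with a limit shape. For uniform hopping the fluctuating region is bounded by an arctic circle [1]. Periodic weights allow a further phase, the gas, which is well understood in dimer models through their spectral curves [2].

Jordan, Gangardt and Abanov [3] recently solved the return problem for a chain with a two-site unit cell. From a Wiener–Hopf factorization on an elliptic curve they obtained the return amplitude, an inner arctic curve enclosing a gas, and the local kernel. They predicted several gas regions for larger unit cells. A subsequent paper treats the homogeneous XXZ chain by hydrodynamics [4]. Disordered dimer models have been studied for special layered environments [5]. We know of no solution of the return problem for a chain without a finite unit cell.

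Here we prove the prediction of Ref. [3] and remove periodicity altogether. The main obstacle is that there is then no spectral curve. For a random chain the spectral measures are not even regular in the sense of Stahl and Totik [6], so the usual equilibrium theory of orthogonal polynomials does not apply. We instead build trial polynomials from pieces of characteristic polynomials of subchains of different lengths. Comparing the two ends of the chain shows that these are asymptotically optimal.

The resulting integral equation is, up to a change of frame, the effective-velocity equation of soliton gases and of Toda hydrodynamics [7]. Equations of this type were analyzed by potential theory in Ref. [8]. Aggarwal and Nicoletti [9] derived Toda hydrodynamics for independent, slowly varying initial data at low density, using eigenvector localization. We need only time-averaged currents, but we need them for arbitrary ergodic data. The borrowed tools are the Toda flow [10], duality of discrete orthogonal polynomials [11], Minty's monotonicity argument [12], Biane's conformal map [13], double-contour steepest descent [14], and a reflection argument in the style of Ref. [15].

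Sections 2 and 3 give the model and the results. Section 4 introduces the polynomials and Section 5 evaluates the return amplitude. Sections 6–8 treat the saddle geometry, the local kernels and the limit shape. Three lemmas are proved in the appendices.

## 2 The Model

Consider

$$\widehat H=\sum_n\Big[a_n\big(\psi_n^\dagger\psi_{n+1}+\text{h.c.}\big)+b_n\psi_n^\dagger\psi_n\Big],\tag{1}$$

with $a_n,b_n$ real and bounded and $\inf a_n>0$. Let $H$ be the one-particle Jacobi matrix, $e_n$ the site basis, and $M>\|H\|$.

**Assumption.** For both windows $[1,n]$ and $[-n,-1]$, as $n\to\infty$, the normalized eigenvalue distribution of $H$ restricted to the window tends to the same measure $\nu$, and the average of $\log a_j$ tends to the same number $\log\bar a$.

This holds for periodic chains and almost surely for ergodic ones [16]. By interlacing, the same limits then hold on every window $[x_1R,x_2R]$ as $R\to\infty$. Put $\bar E=\int E\,d\nu$, $k(E)=\nu((-\infty,E])$ and

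$$\gamma(z)=\int\log|z-E|\,d\nu(E)-\log\bar a .\tag{2}$$

For ergodic chains $\gamma$ is the Lyapunov exponent, by the Thouless formula. In all cases $\gamma\ge0$; see Section 4.1.

On the sites $-L<n\le L$, let $|\mathrm{DW}\rangle$ fill $n\le0$. Define

$$\begin{aligned}
Z(R)&=e^{2R\sum_{n\le0}b_n}\langle \mathrm{DW}|e^{-2R\widehat H}|\mathrm{DW}\rangle,\\
K(m,n;\tau)&=\frac{\langle \mathrm{DW}|e^{-(R-\tau)\widehat H}\psi_n^\dagger\psi_m e^{-(R+\tau)\widehat H}|\mathrm{DW}\rangle}{\langle \mathrm{DW}|e^{-2R\widehat H}|\mathrm{DW}\rangle},\\
h(m,\tau)&=\sum_{n>m}K(n,n;\tau).
\end{aligned}\tag{3}$$

The prefactor in $Z$ removes the extensive term, and $h$ is the mean height function. We take $L\to\infty$ first, and then $R\to\infty$ with $x=m/R$ and $t=\tau/R\in(-1,1)$ fixed. In contrast to Ref. [3], there is one wall, the filled side is on the left, and $x$ counts sites rather than cells.

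## 3 Main results

### 3.1 Return amplitude

**Theorem 1.** There is a unique $v\in L^2(\nu)$ with $\int v\,d\nu=0$ such that, $\nu$-almost everywhere,

$$\boxed{\gamma(E)v(E)-\int\log|E-E'|\,v(E')\,d\nu(E')=\bar E-E .}\tag{4}$$

It is bounded and non-increasing, and

$$\boxed{\log Z(R)=\mathcal F R^2+o(R^2),\qquad \mathcal F=-\int E\,v(E)\,d\nu(E)>0 .}\tag{5}$$

### 3.2 Phase diagram and arctic curves

Define

$$u(z)=\int\log|z-E|\,v(E)\,d\nu(E)+\bar E-\operatorname{Re}z,\qquad u_x=u-x\gamma .\tag{6}$$

Equation (4) says that $u_x=(v-x)\gamma$, $\nu$-a.e. Lemma 3 below supplies a real point $E_x$ such that

$$u_x\ge0,\ v\ge x\ \text{ on }(-\infty,E_x),\qquad u_x\le0,\ v\le x\ \text{ on }(E_x,\infty).\tag{7}$$

The inequalities for $v$ hold $\nu$-a.e. Thus $d\omega_x=(E_x-E)(v-x)\,d\nu$ is a positive measure. With $\theta=1-|t|$, set

$$\Psi(z)=(z-E_x)\Big[\theta-\int\frac{v(E)-x}{z-E}\,d\nu(E)\Big]=\theta(z-E_x)+x+\int\frac{d\omega_x(E)}{z-E}.\tag{8}$$

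Biane [13] proved that, for any nonzero compactly supported finite positive measure $\omega_x$, a function of this form maps the set $\{\operatorname{Im}z\ge0:\int|z-E|^{-2}d\omega_x\le\theta\}$ homeomorphically onto the closed upper half-plane, and conformally in the interior. Let $z_*(x,t)$ be the preimage of $0$. It acts as a complex Fermi energy. Finally, put

$$t_c(x)=1-\int\frac{v(E)-x}{E_x-E}\,d\nu(E).\tag{9}$$

**Theorem 2.** For every $x\in\mathbb R$ and $|t|<1$, the rescaled height $R^{-1}h(\lfloor xR\rfloor,tR)$ converges to

$$\boxed{\mathfrak h(x,t)=\frac{1-|t|}{\pi}\operatorname{Im}z_*+\frac1\pi\int\big[\pi-\arg(z_*-E)\big]\,(v(E)-x)\,d\nu(E).}\tag{10}$$

Moreover $t_c\ge0$. In the *static region* $|t|\le t_c(x)$ one has $z_*=E_x$ and $\mathfrak h=\int(v-x)_+d\nu$.

If $\gamma$ is continuous and positive on an open interval $I\subset\mathbb R$, then $V=u/\gamma$ is strictly decreasing and locally Lipschitz on $I$, and $E_{V(E)}=E$. The part of the static region with $x\in V(I)$ has area at least $2\int_I\gamma\,V'^2\,dE>0$.

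The position of $z_*$ determines the phase and the density $\rho=-\partial_x\mathfrak h$.

- **Liquid:** $\operatorname{Im}z_*>0$. Here $\rho=1-\pi^{-1}\int\arg(z_*-E)\,d\nu$, and the current is $|\partial_t\mathfrak h|=\operatorname{Im}z_*/\pi$.
- **Frozen:** $z_*$ lies below or above the spectrum, and $\rho=0$ or $1$.
- **Gas:** $z_*$ lies in a spectral gap, and $\rho$ is the constant value of $k$ in that gap. Taking $I$ to be the gap shows that *every gap yields a gas region of positive area*.
- **Pinned:** $|t|<t_c(x)$, and $E_x$ lies in an interval $I\subset\operatorname{supp}\nu$ on which $\gamma$ is continuous and positive. The current vanishes, but $\rho=k(V^{-1}(x))$ is strictly decreasing in $x$.

The pinned phase is therefore compressible, and it has positive area whenever such an interval exists. It is a limit-shape counterpart of the pinning of lines by columnar disorder [17].

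When $z_*$ and $\bar z_*$ meet at a point $E$ outside the spectrum, the bracket in (8) acquires a double zero. The resulting arctic curves lie on

$$x=\frac{u''(E)}{\gamma''(E)},\qquad |t|=x\gamma'(E)-u'(E).\tag{11}$$

### 3.3 Local correlations

Let $\mathcal G(m,n;z)$ equal $(z-H)^{-1}_{mn}$ for $m\ge n$, and continue it to $m<n$ as a solution of $H\mathcal G=z\mathcal G$ in the variable $m$. Since $K(m,n;-\tau)=K(n,m;\tau)$, it suffices to consider $t\le0$.

**Theorem 3.** Let $m/R\to x$ and $\tau/R\to t\le0$, with $m-n$ fixed. If $\operatorname{Im}z_*>0$, then

$$\boxed{K(m,n;\tau)=\frac1{2\pi i}\int_{z_*}^{\bar z_*}\mathcal G(m,n;z)\,dz+o(1),}\tag{12}$$

where the path passes to the left of the spectrum. If $z_*$ is real, lies outside the spectrum of $H$, and is a simple zero of $\Psi$, then $K(m,n;\tau)=[\mathbf 1_{(-\infty,z_*)}(H)]_{mn}+o(1)$.

Wick's theorem then gives all local equal-time correlations. Equation (12) retains the actual environment near site $m$; no disorder average is taken.

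### 3.4 Periodic, quasiperiodic and random chains

Take a periodic chain with $G$ open gaps and band edges $\epsilon_0<\dots<\epsilon_{2G+1}$. Let $\mathcal R(z)=\prod_i(z-\epsilon_i)^{1/2}\sim z^{G+1}$. Let $q_G,q_{G+1}$ be the monic polynomials of degrees $G,G+1$ whose quotients by $\mathcal R$ integrate to zero over each gap, with $q_{G+1}/\mathcal R=1+O(z^{-2})$.

Then $\gamma=\operatorname{Re}\int_{\epsilon_{2G+1}}^z q_G/\mathcal R$. The function $-\operatorname{Re}\int_{\epsilon_{2G+1}}^zq_{G+1}/\mathcal R$ vanishes on the bands and has the form (6), so by uniqueness it equals $u$. Hence

$$v=-\frac{q_{G+1}}{q_G},\qquad \frac{q_{G+1}}{\mathcal R}=1+\frac{\mathcal F}{z^2}+\cdots,\tag{13}$$

and the liquid saddle solves $q_{G+1}+xq_G=|t|\mathcal R$. Each of the $G$ gaps has its own gas region.

For uniform unit hopping this gives $v=-E$, $\mathcal F=2$ and the arctic curve $x^2/4+t^2=1$.

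For the staggered chain $b_n=\pm\Delta$ it gives $\mathcal F=\Delta^2+2-\langle E^2\rangle$, where the average is over the gap with weight $dE/|\mathcal R|$. Substitute $E^2=\Delta^2+2+\zeta+\zeta^{-1}$. The constant $c$ of Ref. [3] is the average of $\zeta$, and also of $\zeta^{-1}$, so $\mathcal F=-2c$. This is half of the two-wall coefficient found there, as it should be.

The Fibonacci chain has a Cantor spectrum [18] and therefore infinitely many gas regions. For the Anderson chain with uniformly distributed $b_n$, the spectrum is an interval on which $\gamma$ is continuous and positive [16]. It has no gas, but it has a pinned phase at every disorder strength.

## 4 From Fermion Observables to Orthogonal Polynomials

We work on the finite chain. Let $P$ project onto the sites $n\le0$.

### 4.1 Deformed bases

For a real function $f$, orthonormalize the vectors $e^{-f(H)}e_j$ from left to right to obtain $\phi_j$. Put $K^f=\sum_{j\le0}\phi_j\phi_j^\top$. The physical choice is $f=RE$. For it, the Slater-determinant identities (see Ref. [3]) read

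$$\langle \mathrm{DW}|e^{-2R\widehat H}|\mathrm{DW}\rangle=\det\big(Pe^{-2RH}P\big),\qquad K(\tau)=e^{-\tau H}K^fe^{\tau H}.\tag{14}$$

The vectors $e^{f(H)}e_j$ are biorthogonal to $e^{-f(H)}e_j$, so orthonormalizing them from right to left gives the same basis. Hence

$$\phi_j=p_j^f(H)\,e^{-f(H)}e_{1-L}=\tilde p_j^f(H)\,e^{f(H)}e_L .\tag{15}$$

Here $p_j^f$ and $\tilde p_j^f$ have degrees $j+L-1$ and $L-j$. They are orthonormal for $e^{-2f}\mu$ and $e^{2f}\tilde\mu$ respectively, where $\mu,\tilde\mu$ are the spectral measures at the two ends. We omit the superscript when $f=0$.

In the basis $\phi_j$ the Hamiltonian is a Jacobi matrix $H^f$. Its resolvent is

$$(z-H^f)^{-1}_{jk}=\frac{p_j^f(z)\tilde p_k^f(z)}{W(z)}\quad(j\le k),\qquad W(z)=\frac{\det(z-H)}{\prod_na_n}.\tag{16}$$

The Wronskian $W$ is independent of $f$, as one sees by inserting (15) in the corner entry $j=1-L$, $k=L$.

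Define

$$N^2=\sum_{j\le0}|p_j^f|^2,\qquad \tilde N^2=\sum_{j\ge0}|\tilde p_j^f|^2,\qquad A=a_0^fp_1^f .$$

The polynomial $A$ is proportional to $\det(z-PH^fP)$. The recurrence gives $(z-PH^fP)(p_j^f)_{j\le0}=A\,e_0$. The block $j\le0\le k$ of (16) has rank one and norm at most $1/|\operatorname{Im}z|$. Therefore

$$|\operatorname{Im}z|\,N\le|A|\le(|z|+2M)N,\qquad N\tilde N\le\frac{|W|}{|\operatorname{Im}z|}.\tag{17}$$

For $f=0$ we have $N\ge1$ and $L^{-1}\log|A|\to\gamma$. This proves $\gamma\ge0$ off the real axis, and on it by monotone convergence.

### 4.2 The Toda flow

Write $H(r)$ for $H^f$ with $f=rE$. Factor $e^{-rH}=QT$, where $Q$ has columns $\phi_j$ and $T$ is upper triangular. Differentiation gives $\dot Q=QB$, where $B$ is antisymmetric and tridiagonal with $B_{j,j+1}=a_j(r)$. It follows that $\dot H=[H,B]$, that is [10],

$$\dot a_j=a_j(b_j-b_{j+1}),\qquad \dot b_j=2(a_{j-1}^2-a_j^2),\qquad \partial_r\log T_{jj}=-b_j .\tag{18}$$

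The determinant in (14) equals $\prod_{j\le0}T_{jj}^2$, so

$$\log Z(R)=4\int_0^R(R-r)\,a_0(r)^2\,dr .\tag{19}$$

**Lemma 1** (Appendix A). For each $x_0$ there is an $\ell_0$ with the following property. If $L\ge\ell_0R$, $|m|,|n|\le x_0R$ and $0\le r\le R$, then $a_m(r)$, $b_m(r)$ and $K(m,n;\tau)$ are within $Ce^{-L}$ of their limits as $L\to\infty$. Also, $h(\lfloor CR\rfloor,0)\to0$ for a large constant $C$.

From now on $L=\lfloor\ell R\rfloor$ with $\ell$ fixed.

## 5 The Return Amplitude

Let $\mathcal U_X(z)=\int\log|z-E|\,X\,d\nu$ and $\mathcal TX=\gamma X-\mathcal U_X$. Equivalently,

$$\mathcal TX(E)=-X(E)\log\bar a+\int\log|E-E'|\,\big(X(E)-X(E')\big)\,d\nu(E').\tag{20}$$

This is continuous in $E$ when $X$ is Lipschitz.

Since $\gamma\ge0$, the integral $\int|\log|E-E'||\,d\nu(E')$ is bounded on $[-M,M]$. Thus $\nu$ has no atoms, and by Schur's test $\mathcal T$ is bounded and symmetric on $L^2(\nu)$. A nonzero signed measure of total mass zero has positive logarithmic energy, so $\mathcal T$ is strictly positive on functions of mean zero. This proves uniqueness in Theorem 1.

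Define the measure $\sigma_R^f$ by $\int g\,d\sigma_R^f=R^{-1}\operatorname{Tr}K^fg(H)$. For polynomial $g$,

$$\operatorname{Tr}K^fg(H)=\operatorname{Tr}Pg(H^f)=\operatorname{Tr}g(PH^fP)+O(1).$$

So $\sigma_R^f$ has the same weak limits as $R^{-1}$ times the zero-counting measure of $A$. Since $0\le K^f\le1$, every limit has the form $(\ell+X)\nu$ with $|X|\le\ell$ and $\int X\,d\nu=0$.

### 5.1 Trial polynomials

We first prescribe $X$ and find an $f$ that produces it.

**Lemma 2.** Let $X$ be Lipschitz on $[-M,M]$, with mean zero and $\max|X|<\ell$. If $f=-R\,\mathcal TX$, then $\sigma_R^f\to(\ell+X)\nu$.

*Proof.* Choose energy units with $M\le1/4$, so that all factors $|E-E'|$ below are less than one. Put $Y=\ell+X$.

Split $[-M,M]$ into intervals $I_\alpha$ of length $\delta$. Let $Y_\alpha=\inf_{I_\alpha}Y-\delta$, and let $Y^\delta$ be the corresponding step function. Enlarge each $I_\alpha$ on both sides by $\delta'<\delta$ to obtain $I_\alpha^+$. Take $\delta'$ so small that $\sum Y_\alpha\nu(I_\alpha^+)<\ell$ and the added pieces have total $\nu$-mass at most $\delta$.

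Let $\chi_\alpha$ be the characteristic polynomial of the leftmost $\lfloor Y_\alpha R\rfloor$ sites. It is a monic orthogonal polynomial for $\mu$. Its norm is the product of the first $\lfloor Y_\alpha R\rfloor$ hoppings, so

$$\|\chi_\alpha\|_\mu=e^{R(Y_\alpha\log\bar a+o(1))}.$$

Let $q_\alpha$ be the monic factor of $\chi_\alpha$ containing its zeros in $I_\alpha^+$, and put $q=\prod_\alpha q_\alpha$. For large $R$, $\deg q<L$.

Let $E\in I_\alpha$. In the quotient $q/\chi_\alpha$ the factor $q_\alpha$ cancels. From every other $q_\beta$ discard the zeros outside $I_\beta\setminus I_\alpha^+$, which only increases the modulus. All remaining zeros and poles are at distance at least $\delta'$ from $E$. The Assumption therefore gives, uniformly on $I_\alpha$,

$$\begin{aligned}
\frac1R\log\Big|\frac{q(E)}{\chi_\alpha(E)}\Big|&\le\int_{E'\notin I_\alpha^+}\log|E-E'|\,\big(Y^\delta(E')-Y_\alpha\big)\,d\nu(E')+o(1)\\
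&=-\mathcal TX(E)-X(E)\log\bar a+O(\delta)+o(1).
\end{aligned}\tag{21}$$

The second line uses (20), the Lipschitz bound, and the uniform bound on $\int|\log|E-E'||\,d\nu$.

Multiply by $e^{-f}|\chi_\alpha|$, integrate the square over $I_\alpha$, and sum over $\alpha$. This gives

$$\|qe^{-f}\|_\mu\le e^{R(\ell\log\bar a+O(\delta)+o(1))}.$$

Expanding $q$ in the $p_j^f$ with $j\le0$ shows that $|q(z)|\le N(z)\|qe^{-f}\|_\mu$. For nonreal $z$ we have $R^{-1}\log|q(z)|\to\mathcal U_Y(z)+O(\delta)$. Letting $\delta\to0$,

$$\liminf R^{-1}\log N\ge\ell\gamma+\mathcal U_X .$$

The same construction at the right end, with $-X$ and $-f$, gives $\liminf R^{-1}\log\tilde N\ge\ell\gamma-\mathcal U_X$.

But $R^{-1}\log|W|\to2\ell\gamma$, so by (17) both bounds are attained as limits. Hence $R^{-1}\log|A|\to\ell\gamma+\mathcal U_X$ off the real axis. This identifies the limiting distribution of the zeros of $A$. ∎

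### 5.2 The physical weight

Take $f=RE$. For polynomial $g$, the equation $\dot H=[H,B]$ gives

$$\int g\,d(\sigma_R^f-\sigma_R^0)=-\frac2R\int_0^Ra_0(r)\,\big[g(H(r))\big]_{01}\,dr ,\tag{22}$$

and $\sigma_R^0\to\ell\nu$. By Lemma 1, the right side of (22) is independent of $\ell\ge\ell_0$ up to $o(1)$. Along a convergent subsequence we therefore have $\sigma_R^f\to(\ell+v)\nu$, with the same $v$ for all $\ell\ge\ell_0$. In particular $|v|\le\ell_0$. Now fix $\ell>\ell_0$.

By the Cauchy–Binet formula, $\det(Pe^{-2f(H)}P)$ is a positive combination of exponentials of linear functionals of $f$. Its logarithm is thus convex in $f$, and its variation is $-2\operatorname{Tr}K^f\delta f(H)$. Consequently

$$\operatorname{Tr}\big[(K^f-K^{f'})(f-f')(H)\big]\le0 .$$

Put $f'=-R\,\mathcal TX$ and use Lemma 2 to obtain

$$\int(v-X)(E+\mathcal TX)\,d\nu\le0 .$$

Since $\mathcal T$ is bounded, this extends to all measurable $X$ of mean zero with $\|X\|_\infty<\ell$. Take $X=v\pm\epsilon X_1$, where $X_1$ is bounded with mean zero, and let $\epsilon\to0$. We find that $E+\mathcal Tv$ is constant. The constant is $\bar E$, because $\int\mathcal Tv\,d\nu=\int v\,\mathcal T1\,d\nu=0$.

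This proves (4). By uniqueness, no subsequence is needed. Taking $g=E$ in (22) gives $\frac2R\int_0^Ra_0^2\,dr\to\mathcal F$, and (19) then gives (5). Positivity follows from $\mathcal F=\int v\,\mathcal Tv\,d\nu$. Monotonicity of $v$ is contained in Lemma 3.

### 5.3 Growth of the polynomials

We now know the zeros of $A$, and we also need its leading coefficient. That of $p_j^f$ is $e^{\beta_j}$ times that of $p_j$, where $\beta_j=\int_0^Rb_j(r)\,dr$. By (18),

$$\beta_j-\beta_{j+1}=\log\frac{a_j(R)}{a_j}\le C,$$

$$\sum_{j_1<j\le j_2}\beta_j=R\sum_{j_1<j\le j_2}b_j+2\int_0^R(R-r)\big(a_{j_1}(r)^2-a_{j_2}(r)^2\big)\,dr .$$

The proof of (5) is unchanged if the wall is moved by $O(R)$ sites. So the last integral is $o(R^2)$ for $j_1,j_2=O(R)$. On the windows $(0,\epsilon R]$ and $(-\epsilon R,0]$, the average of $\beta_j$ is therefore $R\bar E+o(R)$.

On the first window $\beta_j\ge\beta_0-C\epsilon R$, and on the second $\beta_j\le\beta_0+C\epsilon R$. Hence $\beta_0/R\to\bar E$. The polynomial $A$ has the same leading coefficient as $p_0^f$. Combining this with (17), locally uniformly off the real axis,

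$$\frac1R\log N\to\ell\gamma+u+\operatorname{Re}z,\qquad \limsup\frac1R\log\tilde N\le\ell\gamma-u-\operatorname{Re}z .\tag{23}$$

## 6 Saddle Geometry and Arctic Curves

### 6.1 The static region

**Lemma 3** (Appendix B). For every $x$ there is a point $E_x$ satisfying (7).

Two identities follow directly from (6):

$$u_x(E+i\eta)-u_x(E)=\frac12\int\log\Big(1+\frac{\eta^2}{(E-E')^2}\Big)(v(E')-x)\,d\nu(E'),\tag{24}$$

$$\frac{u_x(E_x-\delta)-u_x(E_x+\delta)}{2\delta}=1-\frac1{2\delta}\int\log\Big|\frac{E_x-E+\delta}{E_x-E-\delta}\Big|\,(v-x)\,d\nu .\tag{25}$$

By (7), both the integrand and the left side of (25) are nonnegative. Fatou's lemma shows that $t_c(x)$ is at least the upper limit of the left side as $\delta\to0$. In particular $t_c\ge0$.

If $|t|\le t_c(x)$, then $\int(E-E_x)^{-2}d\omega_x=1-t_c\le\theta$ and $\Psi(E_x)=0$. Hence $z_*=E_x$, and (10) reduces to $\int(v-x)_+d\nu$.

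Now let $\gamma$ be continuous and positive on $I$. For large $C$ the potentials $\mathcal U_{C\pm v}$ are upper semicontinuous, and their sum is continuous on $I$. So $u$ is continuous there. Since $u_x=\gamma(V-x)$, property (7) makes $V$ non-increasing.

Suppose $V=x$ on a subinterval. Then $v=x$ there $\nu$-a.e., so $u_x$ is harmonic across the subinterval with zero Cauchy data. It would vanish identically, contrary to its growth at infinity. Hence $V$ is strictly decreasing and $E_{V(E)}=E$.

The left side of (25) is at most one, so $V$ is locally Lipschitz. The Fatou bound becomes $t_c(V(E))\ge\gamma(E)|V'(E)|$ almost everywhere. Integrating over $x=V(E)$ gives the area bound in Theorem 2.

### 6.2 Explicit descent contours

For $t\le0$ introduce

$$S(z)=\int\log(z-E)\,(v-x)\,d\nu-\theta z,\qquad s=u_x+|t|\operatorname{Re}z,\qquad \tilde s=-u_x+|t|\operatorname{Re}z .$$

Then $s=\operatorname{Re}S+\text{const}$ and $S'=-\Psi/(z-E_x)$. Write $s_*=s(z_*)$. If $z_*$ is nonreal, or real and outside the spectrum, partial fractions give

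$$\Psi(z)=(z-z_*)(z-\bar z_*)\,\mathcal H(z),\qquad \mathcal H(z)=\int\frac{d\omega_x(E)}{|E-z_*|^2(z-E)}+\frac{c_0}{z-z_*}.\tag{26}$$

Here $c_0=0$ in the first case and $c_0=\Psi'(z_*)\ge0$ in the second. In both cases $\operatorname{Im}\mathcal H<0$ in the upper half-plane. Define

$$\Xi(z)=\int_{z_*}^z\frac{(\zeta-z_*)(\zeta-\bar z_*)}{\zeta-E_x}\,d\zeta .$$

Since $dS=-\mathcal H\,d\Xi$, on the curves $\operatorname{Re}\Xi=0$ we have $ds=\operatorname{Im}\mathcal H\;d\operatorname{Im}\Xi$. So $s$ is strictly monotone along each such arc leaving $z_*$, whatever the structure of $\nu$.

Suppose $\operatorname{Im}z_*>0$. On the real axis $\operatorname{Re}\Xi$ has exactly two zeros, $E_-<E_x<E_+$, and at infinity $\Xi\sim z^2/2$. Four arcs leave $z_*$, and by the maximum principle they cannot meet again. In cyclic order they end at $E_-$, $E_+$, $e^{i\pi/4}\infty$ and $e^{3i\pi/4}\infty$.

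The function $s$ decreases along the first and third arcs and increases along the other two. In each case it does so quadratically near $z_*$.

### 6.3 A sum rule

Fix $x$, and regard the right side of (10) as a function of $\theta$. It equals $-x-\pi^{-1}\operatorname{Im}S(z_*)$.

The point $z_\epsilon=\Psi^{-1}(i\epsilon)$ depends smoothly on $\theta$ and is a critical point of $S+i\epsilon\log(z-E_x)$. The $\theta$-derivative of the critical value is therefore $-z_\epsilon$. As $\epsilon\to0$, we have $z_\epsilon\to z_*$. Also $\epsilon\log|z_\epsilon-E_x|\to0$, since $\operatorname{Im}z_\epsilon\ge\epsilon/\theta$. Thus the right side of (10) is a primitive of $\operatorname{Im}z_*/\pi$ in $\theta$.

As $\theta\to0$, (8) gives $z_*\sim-x/\theta$ on the real axis if $x\ne0$, and $z_*\sim i\sqrt{\mathcal F/\theta}$ if $x=0$. In both cases (10) tends to $(-x)_+$. Hence

$$\mathfrak h(x,t)=(-x)_++\frac1\pi\int_{-1}^{t}\operatorname{Im}z_*(x,t')\,dt',\qquad t\le0 .\tag{27}$$

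## 7 Local Kernels and Correlations

Throughout, $f=RE$ and $\ell$ is large.

### 7.1 Contour bounds

Let $g$ be entire, and let $\Pi$ project onto the eigenvalues enclosed by a contour $\Gamma$. By (15) and (16),

$$\langle\phi_j,\Pi\,g(H)e_m\rangle=\oint_\Gamma\frac{dz}{2\pi i}\,g\,e^{-Rz}\frac{p_j^f\tilde p_m}{W}=\oint_\Gamma\frac{dz}{2\pi i}\,g\,e^{Rz}\frac{\tilde p_j^fp_m}{W}.\tag{28}$$

The Assumption gives $R^{-1}\log|p_m|\to(\ell+x)\gamma$ and $R^{-1}\log|\tilde p_m|\to(\ell-x)\gamma$. With (23), this yields, off the real axis,

$$|e^{-Rz}|\frac{N|\tilde p_m|}{|W|}\le e^{R(u_x+o(1))},\qquad |e^{Rz}|\frac{\tilde N|p_m|}{|W|}\le e^{R(-u_x+o(1))}.\tag{29}$$

Our contours may have to cross the spectrum. Weak convergence of the eigenvalue distributions implies $R^{-1}\log|W|\to2\ell\gamma$ in $L^1_{\rm loc}(\mathbb R)$. It suffices to prove each limit along a further subsequence of any given subsequence. We may therefore assume convergence at almost every real $E$, and we call such points *good*.

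The modulus of a polynomial with real zeros increases with $|\operatorname{Im}z|$. On a segment $[E,E+i\eta]$ with $E$ good, bound the numerators in (29) by their values at $E+i\eta$, and $|W|$ from below by $|W(E)|$. Letting $\eta\to0$ shows that (29) holds uniformly on any contour that crosses the axis vertically at good points. All contours below are of this kind, and are symmetric under conjugation.

### 7.2 Four spectral blocks

Choose good points $E_-\le E_+$. Let $\Pi_{\rm l},\Pi_{\rm r}$ project onto the eigenvalues below and above $E_-$, and let $\Pi'_{\rm l},\Pi'_{\rm r}$ do the same for $E_+$. Then

$$K=\Pi_{\rm l}+\Pi_{\rm r}K\Pi'_{\rm l}+\Pi_{\rm r}K\Pi'_{\rm r}-\Pi_{\rm l}(1-K)\Pi'_{\rm l}+\Pi_{\rm l}K\Pi'_{\rm r}.\tag{30}$$

Represent $\Pi_{\rm r},\Pi'_{\rm l},\Pi_{\rm l},\Pi'_{\rm r}$ by contours $\Gamma,\Gamma',\Gamma_{\rm l},\Gamma_{\rm r}$ respectively, with the last two disjoint and not nested.

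The recurrence and (16) give the Christoffel–Darboux identity

$$\sum_{j\le0}p_j^f(z)\tilde p_j^f(w)=\frac{\mathcal W(z,w)-W(w)}{z-w},\qquad \mathcal W=a_0^f\big[p_1^f(z)\tilde p_0^f(w)-p_0^f(z)\tilde p_1^f(w)\big].\tag{31}$$

By (17), $|\mathcal W(z,w)|\le CN(z)\tilde N(w)$.

The $(m,n)$ entries of the last three terms in (30) have exponential rates at most

$$\max_\Gamma s-\min_{\Gamma_{\rm r}}\tilde s,\qquad \max_{\Gamma_{\rm l}}\tilde s-\min_{\Gamma'}s,\qquad \max_{\Gamma_{\rm l}}\tilde s-\min_{\Gamma_{\rm r}}\tilde s .\tag{32}$$

For the first, use the first form of (28) in both factors, Cauchy–Schwarz in $j\le0$, and (29). For the second, use the second form and $j\ge1$. For the third, use the second form on $\Gamma_{\rm l}$, the first form on $\Gamma_{\rm r}$, and (31). The term containing $W$ drops out by Cauchy's theorem.

If $E_-<E_x<E_+$, take $\Gamma_{\rm l}$ and $\Gamma_{\rm r}$ to be rectangles of small half-height $\eta$. By (7) and (24), $u_x\ge-C\eta^2$ on the first and $u_x\le C\eta^2$ on the second. Also $s(E_-)\ge|t|E_-$ and $s(E_+)\le|t|E_+$. Therefore

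$$\max_{\Gamma_{\rm l}}\tilde s\le s(E_-)+C\eta^2,\qquad \min_{\Gamma_{\rm r}}\tilde s\ge s(E_+)-C\eta^2 .\tag{33}$$

For the remaining block, use the first form of (28) on $\Gamma$ and the second on $\Gamma'$. In (31), the term $W(w)$ leaves a residue exactly when $z$ is inside $\Gamma'$. Thus

$$\begin{aligned}
[\Pi_{\rm r}K\Pi'_{\rm l}]_{mn}={}&\int_{\Gamma\cap\operatorname{int}\Gamma'}\frac{dz}{2\pi i}\,\frac{\tilde p_m(z)p_n(z)}{W(z)}\\
&+\oint_\Gamma\oint_{\Gamma'}\frac{dz\,dw}{(2\pi i)^2}\,e^{-(R+\tau)(z-w)}\frac{\tilde p_m(z)p_n(w)\,\mathcal W(z,w)}{W(z)W(w)(z-w)} .
\end{aligned}\tag{34}$$

The double integrand is at most $e^{R(s(z)-s(w)+o(1))}/|z-w|$.

### 7.3 The liquid

Build $\Gamma$ from the two descending arcs of Section 6.2, and $\Gamma'$ from the two ascending arcs. Close the unbounded arcs by distant vertical segments, where $s\sim-\theta\operatorname{Re}z$, and add the complex conjugates.

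The arcs meet the real axis orthogonally. By dominated convergence, $s$ tends along them to $s(E_-)<s_*$ and $s(E_+)>s_*$. By (7), $s$ is upper semicontinuous near $E_-$ and lower semicontinuous near $E_+$. We can therefore move the crossings to nearby good points and keep these strict inequalities. By (33), all three rates in (32) are negative.

The double integral in (34) is exponentially small unless both variables are near $z_*$ or $\bar z_*$. There, (17) bounds its integrand by

$$\frac{C\,|F(z)|}{|F(w)|\,|z-w|},\qquad F(z)=e^{-(R+\tau)z}\,\frac{A(z)\tilde p_m(z)}{W(z)} .$$

The known zero distributions give $R^{-1}F'/F\to S'$ locally uniformly. By (26), $z_*$ is a simple zero of $S'$. So $F$ has a critical point $z_R\to z_*$, and we shift the crossing of the contours to $z_R$.

On the shifted contours, near $z_R$,

$$|F(z)/F(w)|\le e^{-cR(|z-z_R|^2+|w-z_R|^2)} .$$

The crossing is transversal, so the double integral is $O(R^{-1/2})$.

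The single integral in (34) runs from $z_R$ through $E_-$ to $\bar z_R$. Adding $[\Pi_{\rm l}]_{mn}$ moves this path to the left of the spectrum. On the new path $\tilde p_mp_n/W-\mathcal G\to0$, by exponential decay of the resolvent. This proves (12).

### 7.4 The gas and the frozen regions

Let $z_*$ be a simple real zero of $\Psi$ outside the spectrum of the infinite chain. The finite chain may have edge eigenvalues near $z_*$. By the Combes–Thomas bound, their eigenvectors are $O(e^{-c\ell R})$ at $m$ and $n$. For large $\ell$ they can be added to or dropped from any projector in (30).

*Case $z_*<E_x$.* Here $S'(z_*)=0$ and $S''(z_*)>0$. Three arcs of $\operatorname{Re}\Xi=0$ leave $z_*$, at angles $\pi/6$, $\pi/2$ and $5\pi/6$. They end at a point $E_+>E_x$, at $e^{i\pi/4}\infty$ and at $e^{3i\pi/4}\infty$ respectively. The middle arc descends and forms $\Gamma$, with $E_-$ a good point arbitrarily close to $z_*$.

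The outer arcs ascend and form two loops, which together make up $\Gamma'$. Detach them from $z_*$ by short vertical segments. Then $\min_{\Gamma'}s$ exceeds $s_*$, while $\max_\Gamma s$ is as close to $s_*$ as we wish. The rates in (32) and the rate of the double integral are negative. No part of $\Gamma$ lies inside $\Gamma'$, so only $\Pi_{\rm l}$ survives.

*Case $z_*>E_x$.* This is the mirror image, with $E_+$ close to $z_*$ and $E_-<E_x$. Now $\Gamma$ has two loops, one of which lies inside $\Gamma'$. That loop adds the projector onto $(E_-,z_*)$ to $\Pi_{\rm l}$.

*Case $z_*=E_x$.* The arcs are rays at angles $\pi/4$ and $3\pi/4$, and $s_*=|t|E_x$. Since $s'(E_x)=-\Psi'(E_x)<0$, we can detach $\Gamma$ to the right of $E_x$ and $\Gamma'$ to its left, with $\max_\Gamma s<s_*<\min_{\Gamma'}s$.

Take $\Gamma_{\rm r}=\Gamma$ and $\Gamma_{\rm l}=\Gamma'$. From $\tilde s=2|t|\operatorname{Re}z-s$ we get $\tilde s>s_*$ on $\Gamma$ and $\tilde s<s_*$ on $\Gamma'$. All rates are again negative.

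In each case the surviving projector is locally asymptotic to that of the infinite chain, by polynomial approximation across the gap. This completes the proof of Theorem 3.

## 8 The Limit Shape

Theorem 3 does not cover points where $z_*$ lies on the spectrum. We reach them by showing that the liquid already carries all the available current.

**Lemma 4** (Appendix C). The height $h(m,\tau)$ is even in $\tau$ and non-decreasing on $[-R,0]$.

### 8.1 Lower bounds

By (14),

$$\partial_\tau h(m,\tau)=a_m\big[K(m+1,m;\tau)-K(m,m+1;\tau)\big].$$

The Wronskian relation gives $a_m[\mathcal G(m+1,m)-\mathcal G(m,m+1)]=-1$. In the liquid, (12) therefore implies $\partial_\tau h\to\operatorname{Im}z_*/\pi$. Elsewhere in $\tau<0$, Lemma 4 gives $\partial_\tau h\ge0$.

Write $h_R(x,t)=R^{-1}h(\lfloor xR\rfloor,tR)$, so that $h_R(x,-1)\to(-x)_+$. Fatou's lemma and (27) give, for $t\le0$,

$$\liminf h_R(x,t)\ge\mathfrak h(x,t),\qquad \liminf\big[h_R(x,0)-h_R(x,t)\big]\ge\mathfrak h(x,0)-\mathfrak h(x,t).\tag{35}$$

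### 8.2 Upper bound on the middle slice

Fix $x'<x$ and $\delta>0$. Put $E_1=E_{x'}+2\delta$ and introduce the entire cutoff

$$g(z)=\sqrt{\frac{\lambda R}{\pi}}\int_{E_1}^\infty e^{-\lambda R(z-y)^2}dy,\qquad |g(E+i\eta)|\le e^{\lambda R[\eta^2-(E_1-E)_+^2]} .$$

Apply the first form of (28), with (29), on a long rectangle of half-height $\eta<\delta/2$ enclosing the whole spectrum. Where $\operatorname{Re}z\le E_1-\delta$, the exponent is negative once $\lambda$ is large.

On the rest of the rectangle write $u_x=u_{x'}-(x-x')\gamma$. There $u_{x'}\le C\eta^2$, by (7) and (24). Also $\gamma\ge c\eta$, by Harnack's inequality on the horizontal sides and positivity of $\gamma$ on the right side. So the exponent is negative there too when $\eta$ is small.

Hence $\|K^fg(H)e_m\|\to0$. This holds uniformly for $m/R$ in bounded subsets of $[x,\infty)$, because $u_x$ decreases with $x$. It follows that

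$$K(m,m;0)=\|K^fe_m\|^2\le\|(1-g(H))e_m\|^2+o(1).$$

Averaged over a macroscopic window, the right side is asymptotically at most $k(E_1)$. Let $\delta\to0$ and $x'\uparrow x$, and note that $k(E_{x'})\le\nu\{v\ge x'\}$. The averaged density to the right of $x$ is thus at most $\nu\{v\ge x\}$.

Summing over short windows, and using Lemma 1 for the tail,

$$\limsup h_R(x,0)\le\int_x^\infty\nu\{v\ge y\}\,dy=\int(v-x)_+d\nu=\mathfrak h(x,0).$$

Together with (35), this proves Theorem 2.

The liquid density in Section 3.2 follows by differentiating (10) at the saddle. In a gas or frozen region, (10) is affine in $x$. In the static region $\mathfrak h(\cdot,t)$ touches its upper bound $\mathfrak h(\cdot,0)$, so their slopes agree wherever both exist.

## 9 Discussion and conclusions

The quantity that governs the return geometry is the pair $(\nu,\gamma)$. In a periodic chain $\gamma$ vanishes on the bands, and (4) reduces to the normalization of an Abelian differential, as in Ref. [3]. In a localized chain the term $\gamma v$ is present on the spectrum. Gas and pinned regions then arise by the same mechanism, and they differ in whether $\nu$ has mass near $E_x$.

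**Exact periodic amplitudes.** For a periodic chain, the classical finite-gap solution of the Toda lattice [19] has the form $4a_0(r)^2=C+\partial_r^2\log\Theta(\mathbf D+r\mathbf V)$. Here $\Theta$ is the Riemann theta function of the spectral curve, and $\log\Theta$ is bounded along this line. Equation (19) and Theorem 1 give $C=2\mathcal F$ and

$$Z(R)Z(-R)=e^{2\mathcal FR^2}\,\frac{\Theta(\mathbf D+R\mathbf V)\,\Theta(\mathbf D-R\mathbf V)}{\Theta(\mathbf D)^2}.$$

This is the higher-genus form of the two-wall formula of Ref. [3].

**Toda currents.** Equation (22) shows that, for every initial condition satisfying the Assumption, the time-averaged Toda currents at a fixed bond converge to moments of $v\,d\nu$. No independence or low-density condition is needed.

**What remains open.** Theorem 2 concerns the mean height, and we have not treated its fluctuations or the edge scaling. For nonperiodic chains we do not know the size of the remainder in (5). We have also not proved a local limit when $z_*$ lies on the spectrum. This includes the pinned phase and the line $t=0$ of a periodic liquid, where only the height is determined here.

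## Appendix A. Proof of Lemma 1

All entries of $H(r)$ are bounded by $M$. The equations (18) couple neighboring sites and are Lipschitz on bounded data. Compare two chains of different lengths, and iterate the integrated equations $d$ times. At distance greater than $d$ from the ends of the shorter chain, the coefficients differ by at most $C(Cr)^d/d!$.

The $d$-th term of the Dyson series for $\dot Q=QB$ has range $d$ and norm at most $(Cr)^d/d!$. The same holds for the series of $e^{\pm\tau H}$, with $|\tau|$ in place of $r$. Truncate these series at $d=L/10$ in $K=e^{-\tau H}QPQ^\top e^{\tau H}$.

For $|m|,|n|\le L/10$, what remains involves only sites $|j|\le L/2$. The two kernels therefore differ by at most $Ce^{CR}(CR/L)^{L/10}$. The last assertion follows from $K(m,m;0)=\sum_{j\le0}Q_{mj}^2$ and the same series.

## Appendix B. Proof of Lemma 3

**No bounded nodal domains.** Suppose $D$ is a bounded component of $\{u_x>0\}$ in the open upper half-plane, and put $\varphi=u_x\mathbf 1_D$. Let $\mathsf P_\eta$ be the Poisson kernel. By (24), $\partial_\eta u_x(\cdot+i\eta)=\pi\,\mathsf P_\eta*[(v-x)\nu]$. Green's formula gives

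$$\int_{D\cap\{\operatorname{Im}z>\eta\}}|\nabla u_x|^2\le\pi\int\big[\mathsf P_\eta*\varphi(\cdot+i\eta)\big](E)\,(x-v(E))_+\,d\nu(E).\tag{36}$$

Let $U$ be the potential of a positive measure, finite at $E$. The Poisson average at $E$ of $U(\cdot+i\eta)-U(E)$ is $U(E+2i\eta)-U(E)$, which tends to zero. The average of its positive part tends to zero by upper semicontinuity. Hence so does the average of its modulus.

The function $u_x$ is a difference of two such potentials plus an affine function. The bracket in (36), which is bounded, thus has upper limit at most $u_x(E)_+$. But $u_x=(v-x)\gamma\le0$ almost everywhere on $\{v<x\}$. So the right side of (36) tends to zero and $\nabla u_x=0$ on $D$, a contradiction. The same argument applies to $\{u_x<0\}$.

**Ordering.** Call a real $E$ *positive* if $u_x(E+i\eta)>0$ for all small $\eta>0$, and define *negative* similarly. On a large upper semicircle, $u_x$ is positive on a left arc and negative on the complementary right arc.

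By the first step, a positive point can be joined to the left arc within $\{u_x>0\}$. A negative point can be joined to the right arc within $\{u_x<0\}$. These paths cannot cross, so no negative point lies to the left of a positive one.

Let $E_x$ be the supremum of the positive points. Since $u_x(E+i\eta)\to u_x(E)$ at every $E$, the inequalities for $u_x$ in (7) follow.

For $\nu$-a.e. $E$, the relative Fatou theorem for Poisson integrals gives

$$\frac{\mathsf P_\eta*(v\nu)}{\mathsf P_\eta*\nu}(E)\to v(E).$$

If $v(E)>x$ at such a point, then $u_x(E)=(v-x)\gamma\ge0$, and $u_x(E+i\eta)$ is strictly increasing for small $\eta$. So $E$ is positive. Likewise $v(E)<x$ makes $E$ negative. This proves the inequalities for $v$. Since $x$ is arbitrary, $v$ is non-increasing.

## Appendix C. Proof of Lemma 4

Evenness follows from (14). Conjugation by $(-1)^n$ makes the hoppings negative, and does not change $h$. Order configurations $\mathcal S=(s_1<\dots<s_L)$ coordinatewise, so that the domain wall is the minimal one. Let $w_r(\mathcal S,\mathcal S')=\langle\mathcal S|e^{-r\widehat H}|\mathcal S'\rangle>0$.

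Call $w$ log-supermodular if $w(\alpha\vee\beta)\,w(\alpha\wedge\beta)\ge w(\alpha)\,w(\beta)$. This property is preserved by products, by summing out coordinates, and by limits [20].

For small $\epsilon$, we have $1-\epsilon H=DD^\top$ with $D$ bidiagonal and nonnegative. A minor of $D$ equals $\prod_iD_{s_is_i'}$, which is log-supermodular in $(\mathcal S,\mathcal S')$. By Cauchy–Binet and $e^{-rH}=\lim_n(1-rH/n)^n$, so is $w_r$.

Holley's inequality [20] states that $\mu_1$ stochastically dominates $\mu_2$ if $\mu_1(\alpha\vee\beta)\,\mu_2(\alpha\wedge\beta)\ge\mu_1(\alpha)\,\mu_2(\beta)$. It follows that the intermediate configuration of a bridge is stochastically increasing in the endpoint of the bridge.

Let $0\le\tau_1<\tau_2\le R$ and $c=(\tau_1+\tau_2)/2$. Condition on the configurations at times $c$ and $2c-R$. The backward path from $c$ to $2c-R$ and the forward path from $c$ to $R$ are bridges with the same start and the same duration. The second ends in the minimal configuration. Comparing them after the elapsed time $(\tau_2-\tau_1)/2$ gives $h(m,\tau_1)\ge h(m,\tau_2)$.

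## References

1. N. Allegra, J. Dubail, J.-M. Stéphan and J. Viti, J. Stat. Mech. (2016) 053108; M. Prähofer and H. Spohn, J. Stat. Phys. **108**, 1071 (2002).
2. R. Kenyon, A. Okounkov and S. Sheffield, Ann. Math. **163**, 1019 (2006); T. Berggren and A. Borodin, *Geometry of the doubly periodic Aztec dimer model*, arXiv:2306.07482.
3. C. Jordan, D. M. Gangardt and A. G. Abanov, *Arctic curves and a gapped gas phase in a two-band free-fermion chain*, arXiv:2609.21004.
4. C. Jordan and A. G. Abanov, *Domain-wall return in the XXZ chain: A hydrodynamic solution*, arXiv:2612.48793.
5. Q. Moulard and F. Toninelli, *Dimers with layered disorder*, arXiv:2507.11964; A. Bufetov, L. Petrov and P. Zografos, *Domino tilings of the Aztec diamond in random environment and Schur generating functions*, preprint (2025).
6. H. Stahl and V. Totik, *General Orthogonal Polynomials*, Cambridge University Press (1992); B. Simon, Inverse Probl. Imaging **1**, 713 (2007).
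7. G. A. El, Phys. Lett. A **311**, 374 (2003); B. Doyon, J. Math. Phys. **60**, 073302 (2019); H. Spohn, J. Stat. Phys. **180**, 4 (2020).
8. A. Kuijlaars and A. Tovbis, *On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems*, arXiv:2101.03964.
9. A. Aggarwal and M. Nicoletti, *Hydrodynamic limit of the Toda lattice*, arXiv:2611.23805; see also A. Aggarwal, *Effective velocities in the Toda lattice*, preprint (2025).
10. J. Moser, Lect. Notes Phys. **38**, 467 (1975); W. W. Symes, Physica D **4**, 275 (1982).
11. A. Borodin, J. Stat. Phys. **109**, 1109 (2002).
12. G. J. Minty, Duke Math. J. **29**, 341 (1962).
13. P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. **46**, 705 (1997).
14. A. Okounkov and N. Reshetikhin, J. Amer. Math. Soc. **16**, 581 (2003).
15. A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).
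16. L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer (1992).
17. N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
18. A. Sütő, J. Stat. Phys. **56**, 525 (1989).
19. E. Date and S. Tanaka, Prog. Theor. Phys. **55**, 457 (1976); G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, AMS (2000).
20. S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980); R. Holley, Commun. Math. Phys. **36**, 227 (1974).
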